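\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HHH}{\mathrm{HH}}
\newcommand{\tHH}{\widetilde{\mathrm{HH}}{}^{1}_{+}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
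\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DPic}{\mathcal{D}Pic}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BCH}{BCH}

\title[Integration of Hochschild cohomology: kernels and Morita invariance]{Integration of Hochschild cohomology: the kernel of the exponential and Morita invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Opper introduced an exponential from a subspace $\HHH^1_+$ of the first Hochschild cohomology of an $A_\infty$-category in characteristic zero to its derived Picard group, and gave a sufficient condition for its injectivity. We determine, for every cohomologically unital $A_\infty$-category, which cocycles exponentiate to the identity. It follows that the exponential is injective for all categories with finite-dimensional endomorphism algebras in degree zero. For general categories the original theorem needs a correction: the exponential is only defined on a central extension of $\HHH^1_+$. Even when it descends to $\HHH^1_+$, its kernel can be any torsion-free abelian group. Under a mild size condition on the centre we characterise descent and show that it implies injectivity. For Hom-finite categories we extend the exponential to a Morita invariant bijection between nilpotent classes and unipotent autoequivalences. As applications we prove Opper's conjecture on identity components in characteristic zero, classify lifts of equivalences, and discuss wrapped Fukaya categories of cotangent bundles.
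\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The exponential of an inner derivation $[z,-]$ of a finite-dimensional complex algebra is conjugation by $e^z$. This identity is the reason why outer derivations integrate to outer automorphisms. In a purely algebraic setting its two sides need not exist simultaneously: the derivation may be nilpotent although the series $e^z$ has no meaning, and a unit may act unipotently although it has no logarithm. In this paper we show that these two phenomena govern the integration of Hochschild classes of $A_\infty$-categories.

Keller \cite{Ke04} identified Hochschild cohomology with the Lie algebra of the derived Picard group. This group is known to be locally algebraic for finite-dimensional algebras \cite{Ye} and for smooth and proper dg categories \cite{TV}. An integration procedure without finiteness assumptions was proposed by Opper \cite{Op1}, building on \cite{DSV}. Let $\bA$ be a cohomologically unital $A_\infty$-category over a field $\Bbbk$ of characteristic zero. The exponential of a Hochschild $1$-cocycle without components of arity $0$ and $1$ is an \emph{isotopy} of $\bA$, that is, an $A_\infty$-endofunctor which fixes all objects and whose linear part is the identity. Let $\HHH^1_+(\bA,\bA)\subseteq\HHH^1(\bA,\bA)$ be the space of classes of such cocycles, with the Baker--Campbell--Hausdorff (BCH) product. Write
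\[
Z=Z^0_{\mathrm{gr}}(\HH^\bullet(\bA)),\qquad
Z_\infty=\operatorname{Im}\big(\Pi^0\colon\HHH^0(\bA,\bA)\to Z\big)
\]
for the degree zero part of the graded centre and for the image of the characteristic morphism. The latter is the degree zero part of the $A_\infty$-centre of Briggs--G\'elinas \cite{BG}. The main theorem of \cite{Op1} asserts that the exponential descends to a homomorphism $\HHH^1_+(\bA,\bA)\to\DPic(\bA)$, and that this homomorphism is injective if $Z^\times\subseteq Z_\infty$. It has since been used to compute derived Picard groups of Fukaya categories of surfaces \cite{Op2,WZ}.

The natural question is what happens without a hypothesis on $\Pi^0$. Our first result answers it for all $\bA$. Let $\tHH(\bA,\bA)$ be the group of the same cocycles, taken only modulo coboundaries of cochains \emph{without a component of arity $0$}. Let $\Aut^{\infty,h}_+(\bA)$ and $\Aut^\infty_+(\bA)\subseteq\DPic(\bA)$ be the groups of isotopies up to homotopy and up to weak equivalence. Finally, let $N\subseteq Z$ be the ideal of all $z=(z_X)_X$ such that every $z_X$ is nilpotent.

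\begin{Introthm}[Section \ref{SecExact}]\label{ThmA}
Let $\bA$ be a cohomologically unital $A_\infty$-category over a field of characteristic $0$. The exponential induces an isomorphism $\tHH(\bA,\bA)\cong\Aut^{\infty,h}_+(\bA)$, and there are exact sequences of groups
\begin{gather*}
0\longrightarrow Z_\infty\longrightarrow Z\xrightarrow{\ \delta\ }\tHH(\bA,\bA)\longrightarrow\HHH^1_+(\bA,\bA)\longrightarrow0,\\
1\longrightarrow Z_\infty\cap Z^\times\longrightarrow Z^\times\xrightarrow{\ \lambda\ }\tHH(\bA,\bA)\xrightarrow{\ \exp\ }\Aut^\infty_+(\bA)\longrightarrow1.
\end{gather*}
The maps $\delta$ and $\lambda$ have central image, and $\lambda(e^z)=\delta(z)$ for all $z\in N$. The group $\Aut^\infty_+(\bA)$ consists of all autoequivalences of $\bA$ whose action on $\HH^\bullet(\bA)$ is isomorphic to the identity.
\end{Introthm}

\noindent One should think of $\delta$ as a derivative and of $\lambda$ as a logarithmic derivative. We say that the exponential \emph{descends} if it factors through $\HHH^1_+(\bA,\bA)$. By Theorem \ref{ThmA} this happens exactly when $\delta(Z)\subseteq\lambda(Z^\times)$, and the kernel of the induced map $\exp_\bA\colon\HHH^1_+(\bA,\bA)\to\DPic(\bA)$ is then $\lambda(Z^\times)/\delta(Z)$. The next theorem turns this into a condition on $\Pi^0$, which holds automatically for proper categories.

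\begin{Introthm}[Section \ref{SecDescent}]\label{ThmB}
Let $\bA$ be as in Theorem \ref{ThmA}.
\begin{enumerate}
\item If $Z=Z_\infty+N$, then the exponential descends to an isomorphism
\[
\exp_\bA\colon\HHH^1_+(\bA,\bA)\xrightarrow{\ \sim\ }\Aut^\infty_+(\bA)\subseteq\DPic(\bA).
\]
\item The equality $Z=Z_\infty+N$ holds if $z_X$ is algebraic over $\Bbbk$ for all $z\in Z$ and all objects $X$. In particular, it holds if all algebras $\HH^0\bA(X,X)$ are finite-dimensional.
\item Suppose that $Z/N$ is a finitely generated algebra or that $\dim_\Bbbk Z/N<|\Bbbk|$. Then the exponential descends if and only if $Z=Z_\infty+N$. In particular, it is injective whenever it descends.
\end{enumerate}
\end{Introthm}

\noindent Part (2) places no restriction on the number of objects, on the other morphism spaces or on the higher products. Part (3) applies, for instance, to every complex $A_\infty$-algebra whose $\HH^0$ has countable dimension.

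One would like the conclusion of part (1) to hold for all $\bA$, and to have some counterpart in positive characteristic. Both hopes fail.

\begin{Introthm}[Section \ref{SecExamples}]\label{ThmC}\
\begin{enumerate}
\item Over every field of characteristic $0$ there is an $A_\infty$-category with three objects such that $Z^\times\subseteq Z_\infty$ and $\HHH^1_+(\bA,\bA)=0$, but $\Aut^\infty_+(\bA)\cong(\Bbbk[x],+)$. Its exponential does not descend.
\item Over every field of characteristic $0$, the groups which occur as $\ker\exp_\bA$ for a category $\bA$ whose exponential descends are exactly the torsion-free abelian groups.
\item Over every field of characteristic $p>0$ there are five-dimensional $A_\infty$-algebras $A_0,A_1$ with $Z=Z_\infty=\Bbbk$ and
\[
\HHH^1_+(A_0,A_0)\cong\Bbbk,\quad\Aut^\infty_+(A_0)=1,\qquad
\HHH^1_+(A_1,A_1)=0,\quad\Aut^\infty_+(A_1)\cong\mathbb Z/p.
\]
\end{enumerate}
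\end{Introthm}

\noindent By part (1), \cite[Theorem 6.23 and Corollary 6.24]{Op1}, which make up the main theorem of that paper, do not hold in the stated generality. The primitives in the proof of \cite[Theorem 6.12]{Op1} may have a component of arity $0$, while a homotopy of functors may not. If $\Pi^0$ is surjective, then $\delta$ and $\lambda$ are trivial and Theorem \ref{ThmA} recovers Opper's theorem. This covers all classes of examples listed after \cite[Theorem 1]{Op1}.

The space $\HHH^1_+$ is not Morita invariant, and \cite{Op1} establishes naturality only for quasi-equivalences. Call $\bA$ \emph{Hom-finite} if every $\HH^n\bA(X,Y)$ is finite-dimensional. For such categories, the exponentials of all Morita equivalent models are restrictions of a single injective map. A Hochschild class is called nilpotent if on some model it is represented by a cocycle with no component of arity $0$ and with locally nilpotent linear part. Unipotent elements of $\DPic(\bA)$ are defined similarly, see Definition \ref{DefNil}.

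\begin{Introthm}[Section \ref{SecMorita}]\label{ThmD}
Let $\bA$ be Hom-finite over a field of characteristic $0$. The exponential defines a Morita invariant bijection
\[
\exp\colon\HHH^1(\bA,\bA)_{\mathrm{nil}}\xrightarrow{\ \sim\ }\DPic(\bA)_{\mathrm{uni}}
\]
from nilpotent classes to unipotent elements. It restricts to $\exp_\bB$ on $\HHH^1_+(\bB,\bB)$ for every $\bB$ which is Morita equivalent to $\bA$.
\end{Introthm}

\subsection*{Outline of the proof strategy}
To compare two cocycles or two functors, we place their categories side by side in a larger one. Two cocycles define the same class precisely if they are restrictions of one cocycle without a component of arity $0$. Two automorphisms define the same element of the derived Picard group precisely if they are restrictions of one automorphism. Exponentials, logarithms and Jordan decompositions on the bar construction commute with restriction, so they convert one kind of gluing into the other. No Maurer--Cartan theory is needed, and we do not use the integration results of \cite{Op1}.

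Several ingredients have well-known ancestors. Gluing two copies of one category is an analogue of the $2\times2$ matrix trick of Connes \cite{Co}. The obstruction arguments are of the kind introduced by Kadeishvili \cite{Ka}. The first assertion of Theorem \ref{ThmA} parallels a result on minimal commutative dg algebras due to Sullivan \cite{Su} and Block--Lazarev \cite{BL}. Generalised eigenspaces of degree one classes acting on morphism spaces were used by Seidel--Solomon \cite{SS} and Abouzaid--Smith \cite{AS}.

\subsection*{Applications}
For a finite-dimensional graded category $\cC$ over an algebraically closed field, Opper defines $\Aut^\infty_\circ(\cC)\subseteq\DPic(\cC)$ as the group of $A_\infty$-autoequivalences whose linear part lies in the identity component of $\Out(\cC)$. He conjectures that it is a Morita invariant of categories without morphisms of positive degree \cite[Conjecture 4.9]{Op1}, and more generally of categories whose characteristic morphism $\Pi^1\colon\HHH^1(\cC,\cC)\to Z^1_{\mathrm{gr}}(\cC)$ vanishes \cite[Remark 6.19]{Op1}. For ungraded algebras see \cite{HS,Ye}. We prove the general form in characteristic zero. Our method does not address positive characteristic.

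\begin{Introthm}[Section \ref{SecComponents}]\label{ThmE}
Let $\cC_0,\cC_1$ be graded categories with finite-dimensional category algebras over an algebraically closed field of characteristic $0$, and suppose that $\Pi^1=0$ for both. Then the isomorphism $\DPic(\cC_0)\cong\DPic(\cC_1)$ induced by any Morita equivalence maps $\Aut^\infty_\circ(\cC_0)$ onto $\Aut^\infty_\circ(\cC_1)$.
\end{Introthm}

\noindent Next, \cite[Theorem 3]{Op1} shows that $\HHH^1_+=0$ is necessary for the uniqueness of $A_\infty$-lifts of an equivalence, provided that $\exp_\bA$ is injective. For categories with finite-dimensional endomorphism algebras in degree zero, we show that the lifts of an equivalence of graded homotopy categories form a torsor under $\HHH^1_+$ if there are any (Corollary \ref{CorLifts}). Thus vanishing is necessary and sufficient. Finally, we show that the failure of descent occurs in geometry, so that the first embedding in \cite[Corollary 8.1]{Op1} requires a hypothesis.

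\begin{Introthm}[Section \ref{SecFukaya}]\label{ThmF}
Let $Q$ be a closed connected oriented manifold, let $\mathcal W$ be the wrapped Fukaya category of $T^*Q$ over a field of characteristic $0$, and let $A=C_{-*}(\Omega Q,\Bbbk)$.
\begin{enumerate}
\item If every element of $\pi_1(Q)$ with finitely many conjugates has finite order, then the exponential descends to an embedding $\HHH^1_+(A,A)\hookrightarrow\DPic(\mathcal W)$.
\item There is an $11$-dimensional $Q$ with $\pi_1(Q)\cong\mathbb Z$ for which the exponential of $A$ does not descend.
\end{enumerate}
\end{Introthm}

\subsection*{Organization of the paper}
Section \ref{SecReminder} fixes conventions and recalls the exponential on the chain level. Section \ref{SecGluing} contains the gluing results. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{SecIntegration}, Theorems \ref{ThmD} and \ref{ThmE} in Section \ref{SecMoritaAll}, and Theorem \ref{ThmC} in Section \ref{SecExamples}. The last section treats lifts and Fukaya categories.

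\section{\texorpdfstring{Reminder on $A_\infty$-categories and the exponential}{Reminder on A-infinity categories and the exponential}}\label{SecReminder}

\noindent All $A_\infty$-categories are small and $\mathbb Z$-graded. Categories and functors are cohomologically unital. The field $\Bbbk$ has characteristic $0$ except in Section \ref{SecCharp}.

\subsection{Hochschild cochains and natural transformations}
We use the shifted convention with Koszul signs. The operations
\[
\mu^r\colon\bA(X_{r-1},X_r)[1]\otimes\dots\otimes\bA(X_0,X_1)[1]\to\bA(X_0,X_r)[1]\qquad(r\geq1)
\]
have degree $1$ and define a differential $b$ on the tensor cocategory $T(\bA[1])$. We write $\Delta$ for its cocomposition and $\pi$ for the projection onto words of length one. Functors are identified with dg cofunctors. Composition in $\HH^\bullet(\bA)$ is induced by $a_2a_1=(-1)^{|a_2|}\mu^2(a_2,a_1)$, where $|a_2|$ is the unshifted degree.

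A Hochschild cochain $c\in C^n(\bA)$ is a family $(c^r)_{r\geq0}$ of multilinear maps as above of degree $n-1$. The differential is $d=[\mu,-]$, and $\HHH^n(\bA,\bA)=\HH^n(C(\bA))$. The subcomplex $W_rC(\bA)$ consists of the cochains which vanish in arities less than $r$. If $c\in C^0(\bA)$ and $\mu^1c^0=0$, we call $z=([c^0_X])_X\in\prod_X\HH^0\bA(X,X)$ the \emph{leading term} of $c$. In this case $dc\in W_1C^1(\bA)$, and $(dc)^1$ is a chain map which induces
\begin{equation}\label{EqInner}
\HH(dc)(a)=z_Ya-az_X,\qquad a\in\HH^\bullet\bA(X,Y).
\end{equation}
The map $\Pi^0$ sends the class of a cocycle to its leading term.

A \emph{natural transformation} $\eta\colon G\to F$ is a closed morphism of degree zero in the functor category. Its leading term $u=([\eta^0_X])_X$ satisfies
\begin{equation}\label{EqNatural}
\HH(F)(a)\,u_X=u_Y\,\HH(G)(a).
\end{equation}
Natural transformations $\Id_\bA\to\Id_\bA$ are the cocycles in $C^0(\bA)$. We write $F\approx G$ for weak equivalence, that is, isomorphism in $\HH^0\Fun$, and $\Aut^\infty(\bA)$ for the group of self-quasi-equivalences up to $\approx$. A \emph{Morita functor} is a cohomologically fully faithful functor whose image split-generates the target. We use the following standard facts.

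\begin{enumerate}
\item[(F1)] \cite[Sections 1 and 2]{Se} Functor categories are cohomologically unital. Leading terms are multiplicative, units have leading term $1$, and a natural transformation with invertible leading term is invertible in $\HH^0\Fun$. Composing $\eta$ with a functor $K$ gives natural transformations $KG\to KF$ and $GK\to FK$ with leading terms $(\HH(K)u_X)_X$ and $(u_{KX})_X$. If $K$ is cohomologically fully faithful, then $KF\approx KG$ implies $F\approx G$. Quasi-equivalences are invertible up to $\approx$. Every $A_\infty$-category is isomorphic to a strictly unital one.
\item[(F2)] \cite{To,COS}, see also \cite[Section 4.1]{Op1}. Let $y\colon\bE\to\Perf\bE$ be the Yoneda functor, and set $\DPic(\bE)=\Aut^\infty(\Perf\bE)$. A Morita functor $j\colon\bB\to\bE$ induces an isomorphism $\DPic(\bB)\cong\DPic(\bE)$, functorially in $j$. The group $\Aut^\infty(\bB)$ embeds into $\DPic(\bB)$, and the image of $F\in\Aut^\infty(\bB)$ in $\DPic(\bE)$ is the unique $\widetilde F$ with $\widetilde Fyj\approx yjF$.
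\item[(F3)] \cite{Ke03,Sh} A Morita functor induces an isomorphism of Hochschild cohomology groups, functorially. For the inclusion of a full subcategory it is given by restriction of cochains.
\end{enumerate}

\subsection{Derivations, automorphisms and Jordan decomposition}
Let $\fg(\bA)$ be the space of cocycles in $W_1C^1(\bA)$. We call its elements \emph{derivations} and regard them as coderivations of $T(\bA[1])$ of degree $0$ which commute with $b$. Let $\cG(\bA)$ be the group of \emph{automorphisms}, by which we mean functors $F\colon\bA\to\bA$ which fix all objects and have bijective $F^1$. The subsets $\fg_+(\bA)$ and $\cG_+(\bA)$ are defined by $D^1=0$ and $F^1=\Id$. Thus $\cG_+(\bA)$ is the group of isotopies.

A derivation $D$ is \emph{nilpotent} if $D^1$ is locally nilpotent. An automorphism $F$ is \emph{unipotent} if $F^1-\Id$ is locally nilpotent. Either is \emph{locally finite} if every morphism lies in a finite-dimensional subspace which is stable under its linear part.

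\begin{lem}\label{LemJordan}\
\begin{enumerate}
\item The series $\exp$ and $\log$, applied to operators on $T(\bA[1])$, are inverse bijections between nilpotent derivations and unipotent automorphisms. They identify $\fg_+(\bA)$ with $\cG_+(\bA)$.
\item A locally finite derivation has a Jordan decomposition $D=D_s+D_n$ on $T(\bA[1])$ with $D_s,D_n\in\fg(\bA)$. A locally finite automorphism has a Jordan decomposition $F=F_sF_u$ with $F_s,F_u\in\cG(\bA)$.
\end{enumerate}
These operations commute with restriction to full subcategories, with taking linear parts and with passing to $\HH^\bullet(\bA)$.
\end{lem}

\begin{proof}
Derivations and automorphisms preserve the filtration of $T(\bA[1])$ by word length, and they act on its graded pieces through their linear parts. Local nilpotence and local finiteness are inherited by tensor products and extensions. Hence all operators in the statement are defined.

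Exponentials, logarithms and Jordan components are compatible with every linear map which intertwines two operators. This shows that they commute with $b$, and it proves the last sentence. The map $\Delta$ intertwines $D$ with $D\otimes1+1\otimes D$, whose exponential is $\exp D\otimes\exp D$ and whose semisimple part is $D_s\otimes1+1\otimes D_s$. So $\exp D$ is a cofunctor, and $D_s$ and $D_n$ are coderivations. The same argument with $F\otimes F$ applies to $\log F$, $F_s$ and $F_u$.
\end{proof}

\noindent On $\fg_+(\bA)$ this is the pre-Lie exponential of \cite{DSV,Op1}, because $\pi\circ D^{m}$ is the $m$-th right power of $\pi\circ D$ for the composition product. Since $[W_r,W_s]\subseteq W_{r+s-1}$, the BCH series converges on $\fg_+=\fg_+(\bA)$, and $\exp\colon(\fg_+,\BCH)\to\cG_+(\bA)$ is an isomorphism of groups.

\begin{definition}
Put $\fb=\fg_+\cap d(W_1C^0(\bA))$ and $\fb'=\fg_+\cap d(C^0(\bA))$, and define
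\[
\tHH(\bA,\bA)=\fg_+/\fb,\qquad\HHH^1_+(\bA,\bA)=\fg_+/\fb'.
\]
\end{definition}

\begin{lem}\label{LemBCH}
The subspaces $\fb$ and $\fb'$ are normal subgroups of $(\fg_+,\BCH)$, and their cosets are the additive cosets. The subgroup $\fb'/\fb$ of $\tHH(\bA,\bA)$ is central, and its group law is addition.
\end{lem}

\begin{proof}
Let $D\in\fg_+$ and $dc\in\fb'$. A non-zero Lie monomial of length $m\geq2$ in $D$ and $dc$ involves $dc$. It is the coboundary of the monomial in which one $dc$ is replaced by $c$, and this primitive lies in $W_{m-1}C^0(\bA)$. The series of primitives converge, so
\[
\BCH(D,dc)\equiv D+dc\equiv\BCH(dc,D),\qquad\BCH(-D,D+dc)\equiv dc
\]
modulo the subspace $\fb$. All assertions follow from these congruences.
\end{proof}

\section{Gluing of derivations and automorphisms}\label{SecGluing}

\noindent We prove two extension lemmas and use them to express equality in $\HHH^1$ and in $\DPic$ in the same terms. For a multilinear map $\alpha$ we write $\partial\alpha=\mu^1\alpha-(-1)^{|\alpha|}\alpha b_1$, where $b_1$ is the part of $b$ which preserves word length.

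\subsection{Two extension lemmas}

\begin{lem}\label{LemExtension}
Let $G\colon\bE\to\bE$ be a functor, and for each object $X$ let $u_X\colon GX\to X$ be an isomorphism in $\HH^0(\bE)$. Let $(\bB_i)$ be a possibly empty family of disjoint full subcategories. Suppose we are given $F_i\in\cG(\bB_i)$ and natural transformations $\eta_i\colon G|_{\bB_i}\to F_i$ of functors $\bB_i\to\bE$ with leading terms $(u_X)_{X\in\bB_i}$.

Then the $F_i$ and $\eta_i$ extend to a functor $F\colon\bE\to\bE$ which fixes all objects and a natural transformation $\eta\colon G\to F$ with leading term $u$. If $X$ and $Y$ do not lie in a common $\bB_i$, then $F^1$ on $\bE(X,Y)$ can be chosen to be any chain map which induces $a\mapsto u_Y\HH(G)(a)u_X^{-1}$.
\end{lem}

\begin{proof}
On sequences of objects contained in one $\bB_i$ we use the given data. For the remaining objects choose cocycles $\eta^0_X$ which represent $u_X$. For arbitrary values of the other components, let $F$ be the associated cofunctor and put $\hat\eta=(F\otimes\eta\otimes G)\Delta^{(3)}$, a map of degree $-1$. Set
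\[
\rho=bF-Fb,\qquad\sigma=b\hat\eta+\hat\eta b,\qquad R=\pi\rho,\qquad S=\pi\sigma.
\]
We have to achieve $R=S=0$. From $b^2=0$ and $bG=Gb$ we obtain
\[
b\rho+\rho b=0,\qquad b\sigma-\sigma b=0,\qquad
\sigma=(\rho\otimes\eta\otimes G+F\otimes S\otimes G)\Delta^{(3)},
\]
and $\rho=(F\otimes R\otimes F)\Delta^{(3)}$. Suppose that $R$ and $S$ vanish in arities less than $r$, as they do for $r=1$. Applying $\pi$ to the first two identities gives, in arity $r$,
\begin{equation}\label{EqObstruction}
\partial R^r=0,\qquad\partial S^r+\mu^2(R^r\otimes\eta^0)=0.
\end{equation}

Fix a sequence $X_0,\dots,X_r$ which is not contained in any $\bB_i$, and let $V$ be the corresponding tensor product of shifted morphism complexes. Equip
\[
\Hom(V,\bE(X_0,X_r)[1])\oplus\Hom(V,\bE(GX_0,X_r)[1])
\]
with the differential $\mathfrak d(\alpha,\beta)=(\partial\alpha,\partial\beta+\mu^2(\alpha\otimes\eta^0))$. This is the cone of composition with $\eta^0_{X_0}$. It is acyclic because $u_{X_0}$ is invertible and $\Bbbk$ is a field. By \eqref{EqObstruction}, $(R^r,S^r)$ is a cocycle in it. Adding $(\alpha,\beta)$ to $(F^r,\eta^r)$ on our sequence adds $\mathfrak d(\alpha,\beta)$ to $(R^r,S^r)$. It does not affect lower arities or other sequences of the same length. Hence we can make $R^r$ and $S^r$ vanish, and induction gives $F$ and $\eta$.

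For $r=1$ we may add any $\mathfrak d(\gamma,0)$ to a solution, which changes $F^1$ by $\partial\gamma$. Chain maps over a field are homotopic if they agree on cohomology, so the last assertion follows from \eqref{EqNatural}.
\end{proof}

\noindent We call $\bE$ a \emph{union} of $\bB_0$ and $\bB_1$ if these are full subcategories and every object of $\bE$ lies in exactly one of them. A sequence of objects is then \emph{mixed} if it meets both.

\begin{lem}\label{LemAmalgam}
Let $j_i\colon\bB_i\to\bP$, $i=0,1$, be cohomologically fully faithful. There is a union $\bE$ of $\bB_0$ and $\bB_1$ with a cohomologically fully faithful functor $j\colon\bE\to\bP$ which extends $j_0$ and $j_1$.
\end{lem}

\begin{proof}
For mixed pairs put $\bE(X,Y)=\bP(jX,jY)$ as complexes, and $j^1=\Id$. We construct $(\mu^r_\bE,j^r)$ on mixed sequences by induction on $r\geq2$. Set them equal to zero provisionally, and let $P=\pi b_\bE^2$, $\rho=b_\bP j-jb_\bE$ and $R=\pi\rho$. By induction, $P$ and $R$ vanish in arities less than $r$. The identities $b_\bE b_\bE^2=b_\bE^2b_\bE$ and $b_\bP\rho+\rho b_\bE=-jb_\bE^2$ give $\partial P^r=0$ and $\partial R^r+j^1P^r=0$. So $(P^r,R^r)$ is a cocycle for
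\[
\mathfrak d(\alpha,\beta)=\big(\partial\alpha,\ \partial\beta+(-1)^{|\alpha|}j^1\alpha\big).
\]
This differential is acyclic because $j^1$ is a quasi-isomorphism. Adding $(\alpha,\beta)$ to $(\mu^r_\bE,j^r)$ adds $\mathfrak d(\alpha,\beta)$ to $(P^r,R^r)$, so both can be made to vanish. Finally, $\bE$ is cohomologically unital because $\HH(j)$ is fully faithful.
\end{proof}

\subsection{Gluing along a union}
Let $\bE$ be a union of $\bB_0$ and $\bB_1$. For each mixed pair fix a decomposition of complexes $\bE(X,Y)=\HH^\bullet\bE(X,Y)\oplus K$ with $K$ contractible. A derivation $D$, respectively an automorphism $F$, is in \emph{normal form} if on all mixed pairs
\[
D^1=\HH(D)\oplus0,\qquad\text{respectively}\qquad F^1=\HH(F)\oplus\Id_K.
\]
For elements in normal form, nilpotence, unipotence and local finiteness can be tested on $\bB_0$, on $\bB_1$ and on $\HH^\bullet(\bE)$. Any derivation can be put into normal form by subtracting $dh$, where $h$ is a chain homotopy supported on mixed pairs. This changes neither its restrictions nor $\HH(D)$.

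\begin{prp}\label{PrpGluing}
Let $\bE$ be a union of $\bB_0$ and $\bB_1$, each of which split-generates $\bE$.
\begin{enumerate}
\item Derivations $D_i\in\fg(\bB_i)$ define the same class in $\HHH^1(\bE,\bE)$ if and only if they are the restrictions of some $D\in\fg(\bE)$.
\item Automorphisms $F_i\in\cG(\bB_i)$ define the same element of $\DPic(\bE)$ if and only if they are the restrictions of some $F\in\cG(\bE)$.
\end{enumerate}
In both cases the extension can be chosen in normal form.
\end{prp}

\begin{proof}
The conditions are sufficient by (F2) and (F3).

(1) Let $D'\in C^1(\bE)$ represent the common class, and write $D'|_{\bB_i}=D_i+dc_i$. Extend $c_0$ and $c_1$ by zero to cochains on $\bE$. Then $D=D'-d(c_0+c_1)$ restricts to $D_i$ on $\bB_i$. It has no component of arity $0$, since every object lies in $\bB_0$ or in $\bB_1$.

(2) Let $\widetilde G$ represent the common element, so that $\widetilde Gy|_{\bB_i}\approx yF_i$. Then $\widetilde Gy$ takes values in the essential image of $y$. By (F1) there is a cohomologically fully faithful $G\colon\bE\to\bE$ with $yG\approx\widetilde Gy$, and $G|_{\bB_i}\approx F_i$ as functors $\bB_i\to\bE$. Lemma \ref{LemExtension} provides an extension $F$ in normal form. Its linear part is bijective because $\HH(F)$ is.
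\end{proof}

\subsection{The double of a category}
The \emph{double} $\widehat\bA$ of $\bA$ has objects $X_i$ for $X\in\bA$ and $i\in\{0,1\}$. Its morphisms are $\widehat\bA(X_i,Y_j)=\bA(X,Y)$, and its operations are those of $\bA$. It is a union of two copies of $\bA$. Both inclusions $\iota_0,\iota_1$ are quasi-equivalences, and the projection $p\colon\widehat\bA\to\bA$ is a strict functor. For the double we can keep track of leading terms.

\begin{prp}\label{PrpDouble}\
\begin{enumerate}
\item Let $D\in\fg_+(\bA)$ and $z\in Z$. Then $D=dc$ for a cochain $c$ with leading term $z$ if and only if there is $\widehat D\in\fg(\widehat\bA)$ with restrictions $0$ and $D$ which acts on $\HH^\bullet\widehat\bA(X_i,Y_j)$ as multiplication by $(j-i)z$.
\item Let $F\in\cG_+(\bA)$ and $u\in Z^\times$. There is a natural transformation $\Id\to F$ with leading term $u$ if and only if there is $\widehat F\in\cG(\widehat\bA)$ with restrictions $\Id$ and $F$ which acts on $\HH^\bullet\widehat\bA(X_i,Y_j)$ as multiplication by $u^{j-i}$.
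\end{enumerate}
In both cases the extension can be chosen in normal form.
\end{prp}

\begin{proof}
(1) Given $c$, place it on the copy with index $1$, extend it by zero and let $\widehat D$ be its coboundary. By \eqref{EqInner} this has the required properties. Conversely, let $\widehat D$ be given. Restriction to the copy with index $0$ is a surjective quasi-isomorphism $C(\widehat\bA)\to C(\bA)$ by (F3). Hence $\widehat D=d\hat c$ for some $\hat c$ which vanishes on this copy, and $\mu^1\hat c^0=\widehat D^0=0$. The restriction $c$ of $\hat c$ to the other copy satisfies $dc=D$. Formula \eqref{EqInner}, applied to $1_X\in\HH^0\widehat\bA(X_0,X_1)$, shows that $c$ has leading term $z$.

(2) Given $\eta\colon\Id\to F$, apply Lemma \ref{LemExtension} to $G=\Id_{\widehat\bA}$, with $\eta_0$ a unit of $\Id_\bA$ and $\eta_1=\eta$. Conversely, a unit of $\Id_\bA$ can be read as a natural transformation $\iota_0\to\iota_1$ with leading term $(1_X)_X$. Composing it with $p\widehat F$ gives a natural transformation $\Id\to F$ with leading term $u$.
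\end{proof}

\section{Integration of Hochschild cohomology}\label{SecIntegration}

\subsection{Inner derivations and inner isotopies}
Let $z\in Z$ and represent it by cocycles $c^0_X$. By \eqref{EqInner} the chain map $(dc^0)^1$ is null-homotopic. So there is $c=c^0+c^1$ with $dc\in\fg_+$, and we define
\[
\delta(z)=[dc]\in\tHH(\bA,\bA).
\]
Any $c\in C^0(\bA)$ with leading term $z$ and $dc\in\fg_+$ gives the same class. Indeed, if the leading term vanishes, say $c^0=\mu^1e$ with $e$ of arity $0$, then $dc=d(c-de)$ and $c-de\in W_1C^0(\bA)$. Consequently, for $D\in\fg_+$,
\begin{equation}\label{EqDelta}
[D]=\delta(z)\iff D=dc\text{ for some $c$ with leading term $z$.}
\end{equation}

\begin{lem}\label{LemDelta}
The map $\delta$ is linear, with kernel $Z_\infty$ and image $\fb'/\fb$.
\end{lem}

\begin{proof}
The kernel is given by \eqref{EqDelta} for $D=0$. If $dc\in\fb'$, then $\mu^1c^0=0$, and the leading term of $c$ is central by \eqref{EqInner}.
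\end{proof}

\noindent For isotopies $F$ and $G$ write $F\approx_uG$ if there is a natural transformation $F\to G$ with invertible leading term $u$. Then $u\in Z^\times$ by \eqref{EqNatural}. By (F1), $F\approx G$ if and only if $F\approx_uG$ for some $u$. Moreover $F\approx_1F$, and for all isotopies $K$,
\begin{equation}\label{EqRules}
\begin{gathered}
F\approx_uG\ \Longrightarrow\ G\approx_{u^{-1}}F,\quad KF\approx_uKG,\quad FK\approx_uGK,\\
F\approx_uG\approx_vK\ \Longrightarrow\ F\approx_{uv}K.
\end{gathered}
\end{equation}

The relation $\approx_1$ is homotopy. To see this we may assume that $\bA$ is strictly unital, since both relations are invariant under isomorphisms of $A_\infty$-categories. After subtracting a coboundary, a natural transformation $F\to G$ with leading term $1$ has the form $e+h$, where $e$ consists of the strict units in arity $0$ and $h^0=0$. Such a sum is closed exactly if $\mu^1_{\Fun}(h)=G-F$, which is the definition of a homotopy. Thus $\Aut^{\infty,h}_+(\bA)=\cG_+(\bA)/{\approx_1}$.

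For $u\in Z^\times$, Lemma \ref{LemExtension} with $G=\Id$ and no subcategories gives an isotopy $\Ad_u$ with $\Id\approx_u\Ad_u$. By \eqref{EqRules} it is unique up to homotopy.

\begin{lem}\label{LemAd}
The map $\Ad$ is a homomorphism with central image, and the sequence
\[
1\longrightarrow Z_\infty\cap Z^\times\longrightarrow Z^\times\xrightarrow{\ \Ad\ }\Aut^{\infty,h}_+(\bA)\longrightarrow\Aut^\infty_+(\bA)\longrightarrow1
\]
is exact. Every functor $G\colon\bA\to\bA$ with $\HH(G)\cong\Id$ is weakly equivalent to an isotopy.
\end{lem}

\begin{proof}
We use \eqref{EqRules} throughout. From $\Id\approx_u\Ad_u\approx_v\Ad_u\Ad_v$ we get $\Ad_u\Ad_v\approx_1\Ad_{uv}$. From $K\approx_uK\Ad_u$ and $K\approx_u\Ad_uK$ we get $K\Ad_u\approx_1\Ad_uK$. Next, $\Ad_u\approx_1\Id$ is equivalent to $\Id\approx_u\Id$, that is, to $u\in Z_\infty$. An isotopy $F$ satisfies $\Id\approx F$ if and only if $\Id\approx_uF$ for some $u$, that is, $F\approx_1\Ad_u$. The last assertion is Lemma \ref{LemExtension} for an isomorphism $u\colon\HH(G)\to\Id$ and no subcategories.
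\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{ThmA}}{Proof of Theorem 1}}\label{SecExact}
The following proposition links the additive and the multiplicative side. Note that $z\mapsto e^z$ is a bijection from $N$ onto the subgroup $1+N$ of $Z^\times$.

\begin{prp}\label{PrpKey}
Let $D\in\fg_+(\bA)$ and $z\in N$. Then $[D]=\delta(z)$ if and only if $\Id\approx_{e^z}\exp D$.
\end{prp}

\begin{proof}
Multiplication by $z$ is nilpotent on each $\HH^\bullet\bA(X,Y)$. Suppose $[D]=\delta(z)$. By \eqref{EqDelta} there is a derivation $\widehat D$ in normal form as in Proposition \ref{PrpDouble}(1), and it is nilpotent. By Lemma \ref{LemJordan}, $\exp\widehat D$ restricts to $\Id$ and $\exp D$ and acts on cohomology by $e^{(j-i)z}$. Proposition \ref{PrpDouble}(2) gives $\Id\approx_{e^z}\exp D$.

Conversely, suppose $\Id\approx_{e^z}\exp D$, and choose $\widehat F$ in normal form as in Proposition \ref{PrpDouble}(2). It is unipotent. Its logarithm restricts to $0$ and $D$ and acts on cohomology by $(j-i)z$. Proposition \ref{PrpDouble}(1) and \eqref{EqDelta} give $[D]=\delta(z)$.
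\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
For $z=0$, Proposition \ref{PrpKey} says that the isomorphism $\exp\colon\fg_+\to\cG_+(\bA)$ maps $\fb$ onto the group of isotopies homotopic to the identity. So it induces an isomorphism $\tHH(\bA,\bA)\cong\Aut^{\infty,h}_+(\bA)$. Define $\lambda$ as the composite of $\Ad$ with the inverse of this isomorphism. Proposition \ref{PrpKey} gives $\lambda(e^z)=\delta(z)$ for $z\in N$. The remaining assertions are Lemmas \ref{LemBCH}, \ref{LemDelta} and \ref{LemAd}.
\end{proof}

\subsection{\texorpdfstring{Algebraic central elements and the proof of Theorem \ref{ThmB}}{Algebraic central elements and the proof of Theorem 2}}\label{SecDescent}

\begin{prp}\label{PrpAlgebraic}
Let $z\in Z$ be such that every $z_X$ is algebraic over $\Bbbk$. Then $z\in Z_\infty+N$.
\end{prp}

\begin{proof}
Let $z_X=s_X+n_X$ be the Jordan decomposition in the finite-dimensional algebra $\Bbbk[z_X]$. For any two objects there is one polynomial $q$ with $s_X=q(z_X)$ and $s_Y=q(z_Y)$. Hence $s=(s_X)_X$ is central and $z-s\in N$. We show that $s\in Z_\infty$.

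Choose $D\in\fg_+$ with $[D]=\delta(s)$, and let $\widehat D$ be a derivation in normal form as in Proposition \ref{PrpDouble}(1). It is locally finite. Its two restrictions are nilpotent, so its semisimple part $\widehat D_s$ restricts to zero on both copies of $\bA$. The action of $\widehat D$ on cohomology is already semisimple, so $\widehat D_s$ also acts by $(j-i)s$. Proposition \ref{PrpDouble}(1), applied to $\widehat D_s$, gives a cochain $c$ with leading term $s$ and $dc=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Put $Z'=Z_\infty+N$. If $u=s+n$ is a unit with $s\in Z_\infty$ and $n\in N$, then $s=u(1-u^{-1}n)$ is a unit and $u\in s(1+N)$. Thus $U'=Z'\cap Z^\times$ is the subgroup $(Z_\infty\cap Z^\times)(1+N)$, and Theorem \ref{ThmA} gives
\begin{equation}\label{EqPrime}
\lambda(U')=\lambda(1+N)=\delta(N)=\delta(Z').
\end{equation}
If $Z=Z'$, then $\lambda(Z^\times)=\delta(Z)$, and (1) follows from the two exact sequences. Part (2) is Proposition \ref{PrpAlgebraic}.

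For (3), suppose that the exponential descends, so that $\delta(Z)\subseteq\lambda(Z^\times)$. By \eqref{EqPrime}, the additive group of the vector space $Z/Z'\cong\delta(Z)/\delta(Z')$ is a subquotient of $Z^\times/U'$. For a commutative algebra $R$, let $U(R)$ be the quotient of $R^\times$ by the subgroup of units which are algebraic over $\Bbbk$. A unit of $Z$ which becomes algebraic in $Z/N$ has algebraic components, so it lies in $U'$ by Proposition \ref{PrpAlgebraic}. Therefore
\begin{equation}\label{EqSubquotient}
Z/Z'\text{ is a subquotient of the abelian group }U(Z/N).
\end{equation}

The unit theorem of Rosenlicht and Samuel \cite{Sa} states that $U(R)$ is finitely generated if $R$ is a finitely generated domain over $\Bbbk$. The same then holds for every finitely generated reduced algebra $R$, because $U(R)$ embeds into the product of the groups $U(R/\mathfrak p)$ over the minimal primes $\mathfrak p$. Note that $Z/N$ is reduced.

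If $Z/N$ is finitely generated, then $Z/Z'$ is a finitely generated divisible group by \eqref{EqSubquotient}, and hence zero. This includes the case $\dim Z/N<\infty$. If $\kappa=\dim Z/N$ is infinite, then $Z/N$ is the directed union of at most $\kappa$ finitely generated subalgebras, so $|U(Z/N)|\leq\kappa$. For $\kappa<|\Bbbk|$ the vector space $Z/Z'$ then has fewer elements than $\Bbbk$, and again it is zero.
\end{proof}

\section{Morita invariance and identity components}\label{SecMoritaAll}

\subsection{Nilpotent classes and unipotent autoequivalences}\label{SecMorita}
A \emph{model} of $\bA$ is an $A_\infty$-category $\bB$ together with a Morita functor $\bB\to\Perf\bA$. By (F2) and (F3), derivations and automorphisms of a model define elements of $\HHH^1(\bA,\bA)$ and $\DPic(\bA)$. If $\bA$ is Hom-finite, then so are $\Perf\bA$ and all models.

\begin{definition}\label{DefNil}
The subset $\HHH^1(\bA,\bA)_{\mathrm{nil}}$ consists of the classes of nilpotent derivations of models of $\bA$. The subset $\DPic(\bA)_{\mathrm{uni}}$ consists of the classes of unipotent automorphisms of models of $\bA$.
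\end{definition}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Let $D_i$ be a nilpotent derivation of a model $\bB_i$, for $i=0,1$. We claim that
\[
[D_0]=[D_1]\text{ in }\HHH^1(\bA,\bA)\iff[\exp D_0]=[\exp D_1]\text{ in }\DPic(\bA).
\]
By Lemma \ref{LemAmalgam} there is a model $\bE$ which is a union of $\bB_0$ and $\bB_1$, compatibly with the functors to $\Perf\bA$. Both equalities can be tested on $\bE$.

If $[D_0]=[D_1]$, then Proposition \ref{PrpGluing}(1) gives a common extension $D$ in normal form. It is locally finite because $\bE$ is Hom-finite. Its nilpotent part $D_n$ still restricts to $D_0$ and $D_1$. Hence $\exp D_n$ extends $\exp D_0$ and $\exp D_1$, and these agree in $\DPic(\bA)$.

If $[\exp D_0]=[\exp D_1]$, then Proposition \ref{PrpGluing}(2) gives a common extension $F$ in normal form, which is again locally finite. Its unipotent part $F_u$ has the same restrictions. Hence $\log F_u$ extends $D_0$ and $D_1$, and $[D_0]=[D_1]$.

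By the claim, $[D]\mapsto[\exp D]$ is well defined and injective. It is surjective by Lemma \ref{LemJordan}(1). By construction it depends only on $\Perf\bA$ and extends each $\exp_\bB$.
\end{proof}

\subsection{Identity components}\label{SecComponents}
Let $\Bbbk$ be algebraically closed, and let $\cC$ be a graded category with finite-dimensional category algebra. Its graded automorphisms which fix all objects form an affine algebraic group. We denote the identity component of this group by $\Aut_\circ(\cC)$. Its image in $\Out(\cC)$ is the identity component of $\Out(\cC)$. Thus $\Aut^\infty_\circ(\cC)$ consists of the classes of those functors whose linear part is isomorphic to an element of $\Aut_\circ(\cC)$.

\begin{proof}[Proof of Theorem \ref{ThmE}]
Every unipotent automorphism $\exp D$ of $\cC$ lies in $\Aut^\infty_\circ(\cC)$, because its linear part lies on the one-parameter group $\exp(tD^1)$. By Lemma \ref{LemAd}, $\Aut^\infty_\circ(\cC)$ is generated by the isotopies and $\Aut_\circ(\cC)$. Each element of a connected affine algebraic group is the product of a unipotent element and an element of a torus. Hence $\Aut^\infty_\circ(\cC)$ is generated by the unipotent automorphisms and the values of the cocharacters $\chi\colon\mathbb G_m\to\Aut_\circ(\cC)$. By symmetry it suffices to show that these generators for $\cC_0$ are mapped into $\Aut^\infty_\circ(\cC_1)$.

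By Lemma \ref{LemAmalgam}, the Morita equivalence is realised by a Hom-finite union $\bE$ of $\cC_0$ and $\cC_1$. Let $D_0\in\fg(\cC_0)$. Since $\Pi^1=0$ for $\cC_1$, the corresponding class on $\cC_1$ is represented by a cocycle with no component of arity $0$. By Proposition \ref{PrpGluing}(1), $D_0$ extends to some $D\in\fg(\bE)$ in normal form. It is locally finite since $\cC_0$ and $\cC_1$ are finite-dimensional.

If $D_0$ is nilpotent, then $\exp D_n$ restricts to $\exp D_0$ on $\cC_0$ and to a unipotent automorphism of $\cC_1$. By Proposition \ref{PrpGluing}(2), the image of $\exp D_0$ lies in $\Aut^\infty_\circ(\cC_1)$.

Now let $D_0$ be the derivative of a cocharacter $\chi$. It acts diagonalisably on $T(\cC_0[1])$ with integer eigenvalues, so $D_s$ also extends $D_0$. The eigenspaces of $D_s$ define a grading of the dg cocategory $T(\bE[1])$ by the group $(\Bbbk,+)$. Given $t\in\Bbbk^\times$, choose a group homomorphism $\psi\colon(\Bbbk,+)\to\Bbbk^\times$ with $\psi(1)=t$. It exists because $\Bbbk^\times$ is divisible. Multiplication by $\psi(a)$ on the eigenspace of $a$ is an automorphism $F$ of $\bE$ which restricts to $\chi(t)$ on $\cC_0$. The eigenvalues of $D_s^1$ on $\cC_1$ generate a free abelian group $\Lambda\subseteq\Bbbk$ of finite rank. The linear part of $F|_{\cC_1}$ lies in the image of the torus $\Hom(\Lambda,\Bbbk^\times)$, and hence in $\Aut_\circ(\cC_1)$. By Proposition \ref{PrpGluing}(2), the image of $\chi(t)$ lies in $\Aut^\infty_\circ(\cC_1)$.
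\end{proof}

\section{Examples and counterexamples}\label{SecExamples}

\noindent We show that every derivation of a commutative algebra occurs as the map $\delta$, with $\lambda$ its logarithmic derivative. This gives the first two parts of Theorem \ref{ThmC}. The third part is proved in Section \ref{SecCharp}.

\subsection{The category of a derivation}
Let $R$ be a commutative $\Bbbk$-algebra, $M$ an $R$-module and $\theta\colon R\to M$ a $\Bbbk$-linear derivation. Define a graded category with objects $0,1,2$ and non-zero morphism spaces
\[
\bA_\theta(i,i)=R,\qquad\bA_\theta(0,1)=Rf,\qquad\bA_\theta(1,2)=Rg,\qquad\bA_\theta(0,2)=M.
\]
Here $M$ has degree $-1$ and all other spaces have degree $0$. Composition is $R$-bilinear, and $gf=0$. We add a single higher operation,
\[
\mu^3(rg,sf,t)=rs\,\theta(t)\qquad(r,s,t\in R),
\]
which vanishes on all other types of triples.

For degree reasons, the only $A_\infty$-relation to check is that $\mu^3$ is a Hochschild cocycle of the degree zero part with values in $M$. Its coboundary can be non-zero only on quadruples whose last entry is an endomorphism of the object $0$. On $(q,rg,sf,t)$ and on $(rg,q,sf,t)$ it consists of two terms $qrs\,\theta(t)$ of opposite sign. On $(rg,sf,t,t')$ it equals $rs\,(t\theta(t')-\theta(tt')+t'\theta(t))=0$. Since $\theta(1)=0$, we obtain a minimal, strictly unital $A_\infty$-category $\bA_\theta$.

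\begin{prp}\label{PrpRealisation}
For $\bA=\bA_\theta$ there are identifications $Z=R$ and $\tHH(\bA,\bA)=(M,+)$ under which $\delta(z)=\theta(z)$ and $\lambda(u)=u^{-1}\theta(u)$. Hence $Z_\infty=\ker\theta$ and
\[
\HHH^1_+(\bA,\bA)=M/\theta(R),\qquad\Aut^\infty_+(\bA)=M/\{u^{-1}\theta(u)\mid u\in R^\times\}.
\]
\end{prp}

\begin{proof}
A triple in $R^3$ is central if and only if its entries agree, so $Z=R$. A cochain in $W_1C^0(\bA)$ or in $W_2C^1(\bA)$ lowers unshifted degrees. So it takes values in $M$, and it can be non-zero only on inputs of degree $0$ and in arity $1$ or $2$, respectively. There are no non-zero morphisms of degree $0$ from $0$ to $2$. Hence $W_1C^0(\bA)=0$, and an element of $W_2C^1(\bA)$ is a bilinear map $\phi\colon Rg\times Rf\to M$. The cocycle condition on $(q,rg,sf)$, $(rg,q,sf)$ and $(rg,sf,q)$ says that $\phi$ is $R$-bilinear. Thus $\phi\mapsto\phi(g,f)$ identifies $\fg_+=\tHH(\bA,\bA)$ with $M$. All brackets vanish because $W_3C^1(\bA)=0$, and the isotopy $\exp\phi$ has second Taylor coefficient $\phi$.

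If $c$ is $z\in R$ placed in arity $0$, then $(dc)^2(g,f)=\mu^3(g,f,z)=\theta(z)$. This computes $\delta$. A natural transformation $\Id\to\exp\phi$ is concentrated in arity $0$, as $W_1C^0(\bA)=0$. If it is given by $u$, then its defining equation on $(g,f)$ reads
\[
0=\mu^2(\phi(g,f),u)+\mu^3(g,f,u)=-u\,\phi(g,f)+\theta(u).
\]
This computes $\lambda$. The rest follows from Theorem \ref{ThmA}.
\end{proof}

\begin{exa}\label{ExaPolynomial}
Take $R=M=\Bbbk[x]$ and $\theta=d/dx$. Then $\theta$ is surjective and all units are constant. So $Z^\times\subseteq Z_\infty$ and $\HHH^1_+=0$, while $\Aut^\infty_+=\Bbbk[x]$. Every cocycle in $\fg_+$ is a coboundary, and yet distinct cocycles exponentiate to distinct elements of the derived Picard group. This proves Theorem \ref{ThmC}(1).
\end{exa}

\begin{exa}
Take $R=\Bbbk[x]/(x^2)$, $M=(R/(x))^2$ and $\theta(x)=(1,0)$. The category $\bA_\theta$ is finite-dimensional, and the unit $1+x$ does not lie in $Z_\infty$. So the injectivity condition of \cite{Op1} fails, while Theorem \ref{ThmB} gives $\HHH^1_+\cong\Aut^\infty_+\cong\Bbbk$. Here $\Aut^{\infty,h}_+\cong\Bbbk^2$. In general, Theorem \ref{ThmA} shows that the exponential with values in \emph{homotopy} classes factors through $\HHH^1_+$ if and only if $\Pi^0$ is surjective.
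\end{exa}

\subsection{Prescribing the kernel}

\begin{proof}[Proof of Theorem \ref{ThmC}(2)]
If the exponential descends, then its kernel $\lambda(Z^\times)/\delta(Z)$ is abelian. It is torsion-free because the $n$-th power of a class $\xi\in\HHH^1_+$ for the BCH product is $n\xi$.

Conversely, let $\Gamma$ be a torsion-free abelian group. We adjoin exponentials freely to its group algebra. Let $R_0=\Bbbk[\Gamma]$, with basis $(t^\gamma)_{\gamma\in\Gamma}$. Let $R_{n+1}$ be the group algebra over $R_n$ of the additive group of $R_n$, with basis $(E_n(r))_{r\in R_n}$. Put $R=\bigcup_nR_n$ and $M=R\otimes_{\mathbb Z}\Gamma$. The rules
\[
\theta(t^\gamma)=t^\gamma\otimes\gamma,\qquad\theta(E_n(r))=E_n(r)\,\theta(r)
\]
inductively define compatible derivations $R_n\to R_n\otimes_{\mathbb Z}\Gamma$, and hence a derivation $\theta\colon R\to M$.

Torsion-free abelian groups can be totally ordered. Comparing highest and lowest terms shows that all $R_n$ are domains, that $R_0^\times=\Bbbk^\times t^\Gamma$, and that $R_{n+1}^\times=R_n^\times E_n(R_n)$. Therefore
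\[
\{u^{-1}\theta(u)\mid u\in R^\times\}=(1\otimes\Gamma)+\theta(R),
\]
and the exponential of $\bA_\theta$ descends.

Taking the coefficient of the neutral element defines retractions $R_{n+1}\to R_n$ and $R_0\to\Bbbk$, and these commute with $\theta$. Together they give a linear map $M\to\Bbbk\otimes_{\mathbb Z}\Gamma$ which annihilates $\theta(R)$ and sends $1\otimes\gamma$ to $1\otimes\gamma$. As $\Gamma$ embeds into $\Bbbk\otimes_{\mathbb Z}\Gamma$, we conclude that
\[
\ker\exp_{\bA_\theta}=\big((1\otimes\Gamma)+\theta(R)\big)/\theta(R)\cong\Gamma.\qedhere
\]
\end{proof}

\noindent For $\Gamma=\mathbb Z$ the centre $R$ has dimension exactly $|\Bbbk|$. So the strict inequality in Theorem \ref{ThmB}(3) cannot be relaxed.

\subsection{Positive characteristic}\label{SecCharp}
Let $\Bbbk$ have characteristic $p>0$. The vector space $\HHH^1_+$ and the group $\Aut^\infty_+$ are still defined. They have been compared in \cite{Op2} under a formality assumption on the Hochschild complex. In general, neither detects the vanishing of the other.

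\begin{proof}[Proof of Theorem \ref{ThmC}(3)]
For $\varepsilon\in\{0,1\}$, let $L=\Bbbk\langle y,x,v,w\rangle$ be the free graded algebra on generators of degrees $2,4,5,4p-1$, with differential
\[
dy=dx=0,\qquad dv=xy-yx,\qquad dw=x^p-\varepsilon xy^{2p-2}.
\]
The dg subalgebra $L'=\Bbbk\langle y,x,v\rangle$ is the usual Koszul resolution of $\Bbbk[x,y]$. In particular, it has no cohomology in odd degrees. The graded dual of $L$ is the bar construction of a minimal non-unital $A_\infty$-algebra with basis $y^*,x^*,v^*,w^*$ in degrees $-1,-3,-4,2-4p$. Let $A=A_\varepsilon$ be obtained from it by adjoining a strict unit. Then $Z=Z_\infty=\Bbbk$.

For an isotopy $F$, let $\tau(F)$ be the coefficient of $x^*$ in $F^2(y^*,y^*)$, and define $\tau(D)$ for $D\in\fg_+$ in the same way. Since $A^0=\Bbbk\cdot1$ and $A^{-2}=0$, evaluation on $(y^*,y^*)$ shows that $\tau$ vanishes on coboundaries and is constant on weak equivalence classes. So it defines homomorphisms from $\HHH^1_+(A,A)$ and from $\Aut^\infty_+(A)$ to $(\Bbbk,+)$.

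Every Hochschild cocycle is cohomologous to a normalised one, and every isotopy is homotopic to a strictly unital functor \cite[Section 3.2]{LH}. Neither replacement changes the components of arity at most $1$, because $A$ is minimal and $A^0=\Bbbk$. For degree reasons, normalised cochains in $W_2C^1(A)$ take values in $A^{<0}$. Dualising, the strictly unital isotopies are the dg automorphisms of $L$ which are the identity modulo decomposables. For degree reasons again, they have the form
\[
y\mapsto y,\qquad x\mapsto x+ty^2,\qquad v\mapsto v,\qquad w\mapsto w+q,
\]
where $t=\tau(F)$ and $q\in L'$ has degree $4p-1$. Likewise, the normalised cocycles in $\fg_+$ are the derivations with $y,v\mapsto0$, $x\mapsto ty^2$ and $w\mapsto q$ which commute with $d$.

Compatibility with $d$ is automatic on $y$, $x$ and $v$. On $w$ it prescribes $dq$ to be a certain cocycle of $L'$. The class of this cocycle in $\Bbbk[x,y]$ is $(t^p-\varepsilon t)y^{2p}$ for automorphisms and $-\varepsilon ty^{2p}$ for derivations. So $t$ lies in the image of $\tau$ if and only if the respective class vanishes.

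If $t=0$, then $q$ is a cocycle of odd degree, so $q=dq'$ with $q'\in L'$. The assignment $w\mapsto q'$ and $y,x,v\mapsto0$ then defines a derivation homotopy to the identity, respectively a primitive. Hence $\tau$ is injective in both cases, and
\[
\Aut^\infty_+(A_\varepsilon)\cong\{t\in\Bbbk\mid t^p=\varepsilon t\},\qquad
\HHH^1_+(A_\varepsilon,A_\varepsilon)\cong\{t\in\Bbbk\mid\varepsilon t=0\}.\qedhere
\]
\end{proof}

\section{Applications to uniqueness of lifts and to Fukaya categories}

\subsection{Lifts of equivalences}
A \emph{lift} of a graded functor $f\colon\HH^\bullet(\bA)\to\HH^\bullet(\bB)$ is an $A_\infty$-functor $F$ with $\HH(F)\cong f$.

\begin{cor}\label{CorLifts}
Let $f\colon\HH^\bullet(\bA)\to\HH^\bullet(\bB)$ be an equivalence which has a lift. The weak equivalence classes of its lifts form a torsor under $\tHH(\bA,\bA)/\lambda(Z^\times)$. If $Z=Z_\infty+N$, for example if all $\HH^0\bA(X,X)$ are finite-dimensional, they form a torsor under $\HHH^1_+(\bA,\bA)$. In that case the lift is unique if and only if $\HHH^1_+(\bA,\bA)=0$.
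\end{cor}

\begin{proof}
Lifts of $f$ are quasi-equivalences. By (F1), their classes form a torsor under the group of those $G\in\Aut^\infty(\bA)$ with $\HH(G)\cong\Id$. Theorems \ref{ThmA} and \ref{ThmB} identify this group.
\end{proof}

\noindent Example \ref{ExaPolynomial} shows that $\HHH^1_+=0$ does not imply uniqueness for arbitrary $\bA$.

\subsection{Wrapped Fukaya categories of cotangent bundles}\label{SecFukaya}
Let $Q$ be a closed connected oriented manifold. We define the wrapped Fukaya category $\mathcal W$ of $T^*Q$ with the pullback of $w_2(Q)$ as background class. By results of Abouzaid \cite{Ab11,Ab12}, $\mathcal W$ is generated by a cotangent fibre, whose endomorphism algebra is quasi-isomorphic to the dg algebra $A=C_{-*}(\Omega Q,\Bbbk)$ of chains on the based Moore loop space. Hence $\DPic(\mathcal W)\cong\DPic(A)$. Note that $\HH^0(A)=\Bbbk[\pi_1(Q)]$.

\begin{proof}[Proof of Theorem \ref{ThmF}]
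(1) The support of a central element of $\Bbbk[\pi_1(Q)]$ is a finite set which is closed under conjugation. By assumption it consists of elements of finite order. Such a set generates a finite subgroup by Dietzmann's lemma, see \cite[Chapter 4]{Pa}. So every element of $Z$ is algebraic, and Theorem \ref{ThmB} applies.

(2) Let $P=S^2\times S^3\times S^5$. Choose a smooth map $q\colon S^2\times S^3\to S^5$ of degree one which has a constant value $v_0$ on $S^2\vee S^3$. Write $r_v$ for the reflection of $\mathbb R^6$ in the hyperplane orthogonal to $v\in S^5$. Let $Q$ be the mapping torus of the orientation-preserving diffeomorphism
\[
\varphi\colon P\to P,\qquad\varphi(x,y,z)=(x,y,r_{q(x,y)}r_{v_0}z),
\]
and let $t$ generate $\pi_1(Q)\cong\mathbb Z$.

The map $\varphi$ is the identity on $S^2\vee S^3\vee S^5$, so it acts trivially on $\pi_*(P)$. By the Milnor--Moore theorem \cite{MM}, the algebra $\HH_*(\Omega P,\Bbbk)$ is generated by the image of the Hurewicz map. Hence conjugation by $t$ is trivial on $\HH^\bullet(A)$, and $Z=\Bbbk[t^{\pm1}]$. This algebra is reduced and finitely generated. By Theorem \ref{ThmB}(3), it suffices to show that $t\notin Z_\infty$.

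Suppose that $t=\Pi^0(\eta)$. The class $\eta$ acts on the derived category $\mathcal D(A)$ as an endomorphism of the identity functor which commutes with shifts \cite[Section 3.1]{BG}. On the cohomology of any module it induces multiplication by $t$. As $A$ lives in non-positive degrees, morphisms between modules with cohomology in degree $0$ are determined by their effect on $\HH^0$. So $\eta$ acts by $t$ on the module $\HH^0(A)=\Bbbk[t^{\pm1}]$ and by $1$ on the trivial module $\Bbbk$. By naturality, precomposition with $t$ is the identity on
\[
\Hom^\bullet_{\mathcal D(A)}(\Bbbk[t^{\pm1}],\Bbbk)\cong\HH^\bullet(\widetilde Q,\Bbbk)\cong\HH^\bullet(P,\Bbbk).
\]
Here $\widetilde Q=P\times\mathbb R$ is the universal cover, and we used the standard equivariant equivalence $\Bbbk[\pi_1(Q)]\otimes^{\mathbb L}_A\Bbbk\simeq C_*(\widetilde Q,\Bbbk)$. On the right-hand side $t$ acts as $(\varphi^*)^{\pm1}$. We conclude that $\varphi^*=\Id$.

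However, for a fixed $w\in S^5$ the self-map $v\mapsto r_vw$ of the odd-dimensional sphere $S^5$ has degree $\pm2$. So $\varphi$ carries the cycle $S^2\times S^3\times\{z\}$, which projects to a point of $S^5$, to a cycle which projects with degree $\pm2$. Thus $\varphi^*\neq\Id$, a contradiction.
\end{proof}

\end{document}
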